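\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[Failure of permanence for strong convergence by permutations]{Strong convergence by permutations is not preserved by free products or finite extensions}
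\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group is PPermF if it has actions on finite sets whose permutation representations, with the constants removed, converge strongly to the regular representation. We construct two finitely generated PPermF groups whose free product is not PPermF. In fact, no PPermF group contains both of them, and there are continuum many groups that are pairwise incompatible in this sense. We also show that each of these groups has index two in a group that is not PPermF, so the property is not a commensurability invariant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong convergence by permutations}
An action of a group $\Gamma$ on a finite set $X$ gives a unitary representation on $\ell^2(X)$. Write $\pi^0_X$ for its restriction to the functions of sum zero. If $z$ is the sum of a symmetric generating set, then $\|\pi^0_X(z)\|$ measures the spectral gap of the Schreier graph, and the natural benchmark is the norm of $z$ in the regular representation $\lambda_\Gamma$. Friedman's theorem \cite{Friedman} says that random actions of a free group attain this benchmark asymptotically.

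Strong convergence asks for the same thing for every element of the group algebra. Following \cite{MageeSurvey}, a countable group $\Gamma$ is \emph{PPermF} (purely permutation field) if there are finite $\Gamma$-sets $X_n$ such that
\[
\lim_{n\to\infty}\|\pi^0_{X_n}(z)\|=\|\lambda_\Gamma(z)\|\qquad\text{for all } z\in\bC\Gamma .
\]
If arbitrary finite-dimensional unitary representations are allowed in place of the $\pi^0_{X_n}$, the group is called \emph{PMF}, and it is called \emph{PFF} if these can be chosen with finite image. The unitary theory began with Haagerup and Thorbj{\o}rnsen \cite{HT}. The permutation version is the one that produces covering spaces, and it underlies the construction of hyperbolic surfaces with near optimal spectral gap by Hide and Magee \cite{HM}.

\subsection{Context and main results}
Free groups are PPermF by the theorem of Bordenave and Collins \cite{BC}. Louder and Magee \cite{LM} extended this to limit groups, which include the orientable surface groups; see \cite{MPvH} for random actions of the latter. Barbieri and Jezernik \cite{BJ} proved it for free products of finite groups. In the negative direction, $\bF_2\times\bF_2\times\bF_2$ is not PPermF (see \cite{MageeSurvey}), and $\mathrm{SL}_4(\bZ)$ is not even PMF \cite{MdlS}.

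The unitary classes have good permanence properties. They pass to overgroups of finite index by induction of representations, and under mild hypotheses they are preserved by free products and by many amalgams \cite{GKMP}. Neither argument applies to permutations. In particular, inducing an action from a subgroup of finite index creates a fixed finite quotient, which is visible in $\pi^0_X$. This leaves two basic questions, which to our knowledge have remained open:
\begin{enumerate}[(i)]
\item Is the free product of two PPermF groups PPermF?
\item Is a group with a PPermF subgroup of finite index PPermF?
\end{enumerate}
The results of \cite{BC,BJ} are positive instances of (i). We answer both questions negatively, with a single family of examples.

\begin{introthm}\label{main1}
There are finitely generated PPermF groups $A_S$, indexed by the infinite sets $S\subset\bN$, with the following property. If $S\cap T$ is finite, then no PPermF group contains copies of both $A_S$ and $A_T$. In particular, $A_S*A_T$ is not PPermF.
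\end{introthm}

\begin{introthm}\label{main2}
Each $A_S$ is a subgroup of index two in a group that is not PPermF.
\end{introthm}

The groups $A_S$ are residually finite. Each is an extension of a free product of two amenable groups by a locally finite normal subgroup. The negative statements use only the inequality $\limsup_n\|\pi^0_{X_n}(z)\|\le\|\lambda_\Gamma(z)\|$, so they do not depend on whether convergence of norms, or of traces, is made part of the definition.

\subsection{Consequences}
Theorem \ref{main1} rules out every way of combining two groups that keeps both as subgroups, including amalgamated free products and graph products. Letting $S$ range over an almost disjoint family of size continuum gives the first part of the next statement. The other parts come from Theorem \ref{main2} and its proof.

\begin{introcor}\label{maincor}
\leavevmode
\begin{enumerate}[\rm(1)]
\item There are continuum many finitely generated PPermF groups, no two of which embed in a common PPermF group.
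\item Among finitely generated groups, PPermF is not invariant under commensurability, and hence not under quasi-isometry. There is a finitely generated group that is PFF and virtually PPermF, but not PPermF.
\item If $E$ is any countable non-amenable group, then $E\wr\bZ/2$ is not PPermF.
\end{enumerate}
\end{introcor}

We do not know of finitely presented counterexamples to (i) or (ii). By part (3), a positive answer to the open question of whether $\bF_2\times\bF_2$ is PPermF would give one for (ii).

\subsection{Comments on the proofs}
Along a strongly convergent sequence of actions, every non-amenable subgroup is eventually transitive. This familiar observation is also behind the known obstruction for $\bF_2^3$. Two non-amenable subgroups of a PPermF group must therefore have transitive actions of the same large degree. We build $A_S$ so that its transitive actions occur only in a set of degrees prescribed by $S$.

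The difficulty is to have so few finite actions while keeping a strongly convergent sequence of them. We start from a free product $L$ of amenable groups that has no nontrivial finite quotient but is a limit of free products of finite groups. The theorem of \cite{BJ} supplies actions of these approximating groups, and $A_S$ is a diagonal product of a sparse subsequence of them. Diagonal products go back to B.~H.~Neumann \cite{Neumann}. They have many finite normal subgroups, which a strongly convergent sequence must represent faithfully. For this reason we first upgrade the theorem of \cite{BJ} to actions that commute with a free action of a prescribed finite group.

For Theorem \ref{main2}, the construction is made symmetric under an involution whose fixed subgroup is non-amenable. In every finite quotient the involution exchanges two commuting normal subgroups that generate the quotient. An elementary lemma on permutation groups shows that this is incompatible with transitivity of the fixed subgroup.

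\subsection*{Organization}
Section \ref{sec:notation} fixes notation and states the results that we quote. Subsection \ref{sub:obstructions} contains the obstructions, Subsection \ref{sub:covers} the upgrade of \cite{BJ}, and Subsection \ref{sub:construction} the construction. The theorems are proved in Subsection \ref{sub:end}. A norm estimate on trees is deferred to Appendix \ref{app}.

\section{Notation and quoted results}\label{sec:notation}

All groups are countable, and $\bN=\{1,2,\dots\}$. Homomorphisms are extended linearly to group algebras. For $z=\sum z_gg$ we put $\|z\|_1=\sum|z_g|$. The permutation representation on a $\Gamma$-set $X$ is $\pi_X$. For finite $X$, we write $f_X(g)$ for the proportion of points fixed by $g$.

\begin{defn}
A sequence $(X_n)$ of finite $\Gamma$-sets is \emph{tempered} if $|X_n|\ge2$ for all $n$, and $\limsup_n\|\pi^0_{X_n}(z)\|\le\|\lambda_\Gamma(z)\|$ for all $z\in\bC\Gamma$.
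\end{defn}

A PPermF group has a tempered sequence. We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $M\le\Gamma$ is amenable, then $\|\pi_{\Gamma/M}(z)\|\le\|\lambda_\Gamma(z)\|$. In particular, a homomorphism with amenable kernel does not increase reduced norms.
\item Let $\sigma_n,\sigma$ be unitary representations of $\Gamma$ with $\limsup_n\|\sigma_n(z)\|\le\|\sigma(z)\|$ for all $z\in\bC\Gamma$. Then the same holds for matrices over $\bC\Gamma$, because $*$-homomorphisms are completely contractive. Hence it holds for the representations induced to an overgroup of finite index. The same is true with $\lim$ and equality in place of $\limsup$ and inequality.
\item If $|X_n|\to\infty$ and $f_{X_n}(g)\to0$ for all $g\ne1$, then $\liminf_n\|\pi^0_{X_n}(z)\|\ge\|\lambda_\Gamma(z)\|$. Indeed, the normalized trace of $\pi^0_{X_n}((z^*z)^p)$ converges to the canonical trace of $(z^*z)^p$ for every $p$.
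\end{enumerate}

We rely on four results from the literature.

\begin{thm}[Barbieri--Jezernik \cite{BJ}]\label{thm:BJ}
Let $\Gamma=K*K'$ with $K,K'$ finite of order at least $3$, and let $\Gamma$ act on $[N]=\{1,\dots,N\}$ through a uniformly random homomorphism to $\Sym(N)$. Then $\|\pi^0_{[N]}(z)\|\to\|\lambda_\Gamma(z)\|$ in probability for every $z\in\bC\Gamma$. In particular, $\Gamma$ has a tempered sequence.
\end{thm}

\begin{thm}[Chen--Garza-Vargas--Tropp--van Handel \cite{CGTV}; see also \cite{Cassidy}]\label{thm:tuples}
Fix $k\ge1$ and $r\ge2$. Let $\bF_r$ act on the set $Z_N$ of $k$-tuples of distinct elements of $[N]$ through a uniformly random homomorphism to $\Sym(N)$. Then $\|\pi^0_{Z_N}(z)\|\to\|\lambda_{\bF_r}(z)\|$ in probability for every $z\in\bC\bF_r$.
\end{thm}

This is the case of the theorem on stable representations in \cite{CGTV} that we need. For $k\le2$ it is due to \cite{BC}.

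Let $\phi_n:E\to G_n$ and $\phi:E\to G$ be surjections from a finitely generated group. Say that $\phi_n\to\phi$ \emph{strongly} if, for all $z\in\bC E$, the canonical trace and the reduced norm of $\phi_n(z)$ converge to those of $\phi(z)$. The next statement is the group case of a theorem on reduced free products.

\begin{thm}[Skoufranis \cite{Skoufranis}; see also \cite{Pisier}]\label{thm:Sk}
If $\phi_n\to\phi$ and $\phi_n'\to\phi'$ strongly, then $\phi_n*\phi_n'\to\phi*\phi'$ strongly.
\end{thm}

\begin{thm}[Matui \cite{Matui}, Juschenko--Monod \cite{JM}, Grigorchuk--Medynets \cite{GM}]\label{thm:H}
There is an infinite, finitely generated, simple, amenable group $H$ that is locally embeddable into finite groups.
\end{thm}

One may take for $H$ the commutator subgroup of the topological full group of an infinite minimal subshift.

\section{Proof of main results}

\subsection{Obstructions}\label{sub:obstructions}

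\begin{lem}\label{lem:transitive}
Let $(X_n)$ be a tempered sequence for $\Gamma$, and let $\Lambda\le\Gamma$ be non-amenable. Then $\Lambda$ is transitive on $X_n$ for all large $n$, and $|X_n|\to\infty$.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ is finitely generated. By Kesten's criterion, there is a finitely supported probability measure $\mu$ on $\Lambda$ with $\|\lambda_\Gamma(\mu)\|<1$. If $\Lambda$ is intransitive on $X_n$, it fixes a nonzero function of sum zero, so $\|\pi^0_{X_n}(\mu)\|=1$. This can happen for only finitely many $n$.

Given $m$, the intersection of the kernels of all homomorphisms $\Lambda\to\Sym(m)$ has finite index in $\Lambda$. It is therefore non-amenable, and so it is transitive on $X_n$ for large $n$. Since $|X_n|\ge2$, this forces $|X_n|>m$.
\end{proof}

The next lemma will locate the orders of the finite quotients of a diagonal product.

\begin{lem}\label{lem:gap}
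Let $\chi_j:E\to Q_j$, $j\in\bN$, be homomorphisms to finite groups, and let $J\subset\bN$. Let $\theta:E\to Q$ be a surjection onto a finite group that is trivial on $\bigcap_{j\in J}\ker\chi_j$. Suppose that $E/\bigcap_{j>i}\ker\chi_j$ has no nontrivial quotient of order at most $|Q|$. Then
\[
|Q|\le\prod_{j\in J,\ j\le i}|Q_j| .
\]
\end{lem}

\begin{proof}
Put $C=\bigcap_{j>i}\ker\chi_j$. The group $Q/\theta(C)$ is a quotient of $E/C$, so it is trivial. On $C$, the map $\theta$ factors through $(\chi_j)_{j\in J,\,j\le i}$.
\end{proof}

We turn to the obstruction for extensions of degree two.

\begin{lem}\label{lem:swap}
Let $X$ be a finite set, let $N_1,N_2\le\Sym(X)$ commute with each other, and put $G=N_1N_2$. Let $\alpha\in\Sym(X)$ satisfy $\alpha^2=1$ and $\alpha N_1\alpha=N_2$. If the centralizer $C$ of $\alpha$ in $G$ is transitive, then $G$ is nilpotent of class at most two.
\end{lem}

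\begin{proof}
Since $G=N_2N_1$ is transitive, every $N_1$-orbit meets every $N_2$-orbit. Thus the equivariant map $X\to X/N_1\times X/N_2$ is onto, and $C$ is transitive on the product. The set $\{(O,\alpha O):O\in X/N_1\}$ is $C$-invariant, so it is the whole product. Hence $|X/N_1|=|X/N_2|=1$. Commuting transitive groups are regular, so $N_1$ and $N_2$ are regular.

The subgroup $Z=N_1\cap N_2$ is central in $G$ and normalized by $\alpha$. Write $n^\alpha=\alpha n\alpha$. If $n_1n_2\in C$ with $n_i\in N_i$, then $n_1n_2=n_2^\alpha n_1^\alpha$, which gives $n_2\in n_1^\alpha Z$. Pass to $\bar X=X/Z$, on which $E=N_1/Z$ and $N_2/Z$ act regularly. Every element of $C$ acts on $\bar X$ as $nn^\alpha$ for some $n\in E$.

Fix $x\in\bar X$, and define $\vartheta:E\to E$ by $n^\alpha x=\vartheta(n)^{-1}x$. Since the two regular actions commute, $\vartheta$ is an automorphism. We have $nn^\alpha x=n\vartheta(n)^{-1}x$. Transitivity of $C$ therefore shows that $n\mapsto n\vartheta(n)^{-1}$ maps $E$ onto $E$. This map is then injective, so $\vartheta$ fixes only the identity.

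Write $\alpha x=cx$ with $c\in E$. Then $\alpha(nx)=n^\alpha cx=c\,\vartheta(n)^{-1}x$ for every $n\in E$. Applying $\alpha$ twice gives
\[
n=c\,\vartheta^2(n)\,\vartheta(c)^{-1}.
\]
Taking $n=1$ gives $\vartheta(c)=c$. Hence $c=1$ and $\vartheta^2=\mathrm{id}$. It follows that $\vartheta$ inverts every element of the form $n\vartheta(n)^{-1}$, that is, every element of $E$. So $E$ is abelian. Consequently $G/Z$ is abelian, and $Z$ is central.
\end{proof}

\begin{prop}\label{prop:swap}
Let $\alpha$ be an automorphism of order two of a group $A$, with non-amenable fixed subgroup. Suppose that $A$ has commuting normal subgroups $R_1$ and $R_2=\alpha(R_1)$ such that $A/R_1R_2$ has no nontrivial finite quotient. Then $A\rtimes\ip{\alpha}$ has no tempered sequence.
\end{prop}

\begin{proof}
Suppose that $(X_n)$ is tempered, and let $\Lambda\le A$ be the fixed subgroup. The subgroup $\Lambda_0=[[\Lambda,\Lambda],\Lambda]$ is non-amenable, since $\Lambda/\Lambda_0$ is nilpotent. By Lemma \ref{lem:transitive}, both $\Lambda_0$ and $\Lambda$ are transitive on $X_n$ for large $n$.

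The image of $A$ in $\Sym(X_n)$ is the product of the images of $R_1$ and $R_2$. By Lemma \ref{lem:swap}, it is nilpotent of class at most two. Thus $\Lambda_0$ acts trivially on $X_n$, which contradicts $|X_n|\ge2$.
\end{proof}

\subsection{Actions with a prescribed finite centralizing group}\label{sub:covers}

\begin{prop}\label{prop:covers}
Let $\Gamma=K*K'$ with $K,K'$ finite of order at least $3$, and let $D$ be a finite group. Then $\Gamma\times D$ has a tempered sequence $(X_n)$ with $f_{X_n}(g)\to0$ for every $g\neq1$.
\end{prop}

\begin{proof}
Let $(Y_n)$ be a tempered sequence for $\Gamma$, as in Theorem \ref{thm:BJ}. By Lemma \ref{lem:transitive}, we may assume that $Y_n=\Gamma/U_n$, and we have $|Y_n|\to\infty$. Every limit point of the normalized characters of $\pi^0_{Y_n}$ is a trace on $C^*_r(\Gamma)$. This algebra has a unique trace \cite{PS}, so $f_{Y_n}(\gamma)\to0$ for $\gamma\ne1$.

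Let $M_n$ be the subgroup generated by the torsion elements of $U_n$. By the Kurosh subgroup theorem, $U_n/M_n$ is free of finite rank. Lemma \ref{lem:local} in the appendix gives
\begin{equation}\label{eq:local}
\limsup_n\|\pi_{\Gamma/M_n}(z)\|\le\|\lambda_\Gamma(z)\|\qquad(z\in\bC\Gamma).
\end{equation}

Fix $n$. For $N\ge|D|$, let $Z_N$ be the set of injections $D\to[N]$. The group $D$ acts freely on $Z_N$ by precomposition, and this action commutes with $\Sym(N)$. There are homomorphisms $U_n/M_n\to\Sym(N)$ such that
\[
\limsup_N\|\pi^0_{Z_N}(z)\|\le\|\lambda_{U_n/M_n}(z)\|\qquad(z\in\bC[U_n/M_n]).
\]
This is Theorem \ref{thm:tuples} if the rank is at least two, and it is automatic by amenability otherwise. Put $X_{n,N}=\Gamma\times_{U_n}Z_N$. This is a $(\Gamma\times D)$-set on which $D$ acts freely, and it has a $D$-invariant $\Gamma$-map onto $Y_n$. As representations of $\Gamma$,
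\[
\pi^0_{X_{n,N}}\cong\pi^0_{Y_n}\oplus\Ind_{U_n}^\Gamma\pi^0_{Z_N}.
\]
Since $\Ind_{U_n}^\Gamma\lambda_{U_n/M_n}=\pi_{\Gamma/M_n}$, fact (F2) yields
\[
\limsup_N\|\pi^0_{X_{n,N}}(z)\|\le\max\bigl(\|\pi^0_{Y_n}(z)\|,\ \|\pi_{\Gamma/M_n}(z)\|\bigr).
\]
By \eqref{eq:local} and a diagonal argument over a countable dense subset of $\bC\Gamma$, we can choose $N(n)$ so that $X_n=X_{n,N(n)}$ is tempered for $\Gamma$.

Every representation of $\Gamma\times D$ is contained in the one induced from its restriction to $\Gamma$. Moreover $\Ind_\Gamma^{\Gamma\times D}\lambda_\Gamma=\lambda_{\Gamma\times D}$. So $(X_n)$ is tempered for $\Gamma\times D$, by (F2). Finally, $f_{X_n}(1,d)=0$ for $d\ne1$, while $f_{X_n}(\gamma,d)\le f_{Y_n}(\gamma)\to0$ for $\gamma\ne1$.
\end{proof}

\subsection{A family of PPermF groups}\label{sub:construction}

Let $H$ be as in Theorem \ref{thm:H}, and fix a surjection $q:F\to H$ from a free group of finite rank. Local embeddability provides surjections $q_n:F\to K_n$ onto finite groups with the following property: for each $w\in F$ and all large $n$, we have $q_n(w)=1$ if and only if $q(w)=1$. As $H$ is infinite, we may assume that $|K_n|\ge3$ for all $n$.

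For each $M$, there are finitely many homomorphisms from $F$ to groups of order at most $M$, up to isomorphism. None of the nontrivial ones factors through $H$. Hence there is a finite set $W(M)\subset\ker q$ such that
\begin{equation}\label{eq:W}
F/\langle\!\langle W(M)\rangle\!\rangle\ \text{ has no nontrivial quotient of order at most }M.
\end{equation}
Choose $\nu(M)$ so that $q_n$ kills $W(M)$ for all $n\ge\nu(M)$.

Define
\[
P=(F\times F)*(F\times F),\qquad L=(H\times H)*(H\times H),\qquad
\Gamma_{n,m}=(K_n\times K_m)*(K_n\times K_m).
\]
Let $\rho:P\to L$ and $\rho_{n,m}:P\to\Gamma_{n,m}$ be the natural surjections. Let $\alpha$ be the automorphism of $P$ that exchanges the two coordinates inside each free factor. It preserves $\ker\rho$.

\begin{lem}\label{lem:approx}
The following hold as $\min(n,m)\to\infty$.
\begin{enumerate}[\rm(1)]
\item For each $p\in P$, eventually $\rho_{n,m}(p)=1$ if and only if $\rho(p)=1$.
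\item For each homomorphism $\delta:P\to D$ to a finite group and each $z\in\bC P$,
\[
\limsup\bigl\|\lambda_{\Gamma_{n,m}\times D}\bigl((\rho_{n,m},\delta)(z)\bigr)\bigr\|\le\bigl\|\lambda_{L\times D}\bigl((\rho,\delta)(z)\bigr)\bigr\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $p\ne1$ in normal form. Suppose that all syllables survive in $H\times H$. Then they eventually survive in $K_n\times K_m$, and both images of $p$ are nontrivial. Otherwise some syllable is killed by $\rho$, and eventually by $\rho_{n,m}$. Delete it and use induction on the number of syllables.

(2) The function $z\mapsto\limsup\|\lambda_{K_n\times K_m}((q_n\times q_m)(z))\|$ is a $C^*$-seminorm on $\bC[F\times F]$, and it factors through $\bC[H\times H]$. Since $H\times H$ is amenable, it is at most the reduced norm of $H\times H$. The canonical traces converge, which gives the matching lower bound as in (F3). So $q_n\times q_m\to q\times q$ strongly, and Theorem \ref{thm:Sk} shows that $\rho_{n,m}\to\rho$ strongly. Now apply (F2) to the matrix $\sum_pz_p\,p\otimes\lambda_D(\delta(p))$.
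\end{proof}

Fix an enumeration $(p_i)$ of $P$, and a sequence $(z_i)$ that is dense in $\bC P$ for $\|\cdot\|_1$. We construct inductively integers $n_1<m_1<n_2<m_2<\cdots$ and finite sets $X_k$ with actions of $\Gamma_k:=\Gamma_{n_k,m_k}$. We use the following notation.
\begin{itemize}
\item We put $\rho_k=\rho_{n_k,m_k}$. The image of $\Gamma_k$ in $\Sym(X_k)$ is $G_k$, and $\psi_k:P\to G_k$ is the resulting map. We put $\chi_k=(\psi_k,\psi_k\circ\alpha):P\to G_k\times G_k$.
\item We put $D_k=\prod_{j<k}(G_j\times G_j)$ and $d_k=|D_k|$, so that $d_1=1$.
\item For $S\subset\bN$, the homomorphism $\delta_{k,S}:P\to D_k$ has $j$th coordinate $\chi_j$ if $j\in S$, and trivial $j$th coordinate otherwise. For each $k$ there are finitely many such homomorphisms.
\item We put $l_{2k-1}=n_k$ and $l_{2k}=m_k$, and we let $e_0=1$ and $e_i=|K_{l_1}|\cdots|K_{l_i}|$.
\end{itemize}

At stage $k$, the group $D_k$ and the maps $\delta_{k,S}$ are already known. By Lemma \ref{lem:approx}(2), we can choose $n_k$, and then $m_k$, so large that
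\begin{equation}\label{eq:sparse}
n_k\ge\nu(d_k!),\qquad n_k\ge\nu(e_{2k-2}),\qquad m_k\ge\nu(e_{2k-1}),
\end{equation}
and so that, for all $i\le k$ and all $S\subset\bN$,
\[
\bigl\|\lambda_{\Gamma_k\times D_k}\bigl((\rho_k,\delta_{k,S})(z_i)\bigr)\bigr\|\le\bigl\|\lambda_{L\times D_k}\bigl((\rho,\delta_{k,S})(z_i)\bigr)\bigr\|+\frac1k .
\]
Proposition \ref{prop:covers} and Lemma \ref{lem:transitive} now provide a $(\Gamma_k\times D_k)$-set $X_k$ with more than $k$ points, on which $\Gamma_k$ is transitive, such that for all $i\le k$ and all $S\subset\bN$,
\begin{gather}
\bigl\|\pi^0_{X_k}\bigl((\rho_k,\delta_{k,S})(z_i)\bigr)\bigr\|\le\bigl\|\lambda_{L\times D_k}\bigl((\rho,\delta_{k,S})(z_i)\bigr)\bigr\|+\frac2k,\label{eq:norm}\\
f_{X_k}\bigl((\rho_k,\delta_{k,S})(p_i)\bigr)\le\frac1k\qquad\text{whenever }(\rho_k,\delta_{k,S})(p_i)\ne1.\label{eq:fix}
\end{gather}
This completes stage $k$. Both $(d_k)$ and $(e_i)$ are strictly increasing.

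\begin{defn}
For an infinite set $S\subset\bN$, let $A_S=P\big/\bigcap_{k\in S}\ker\chi_k$.
\end{defn}

The group $A_S$ is finitely generated and embeds in $\prod_{k\in S}(G_k\times G_k)$. Each $\ker\chi_k$ is $\alpha$-invariant, so $\alpha$ descends to $A_S$.

\begin{prop}\label{prop:positive}
The map $\rho$ induces a surjection $A_S\to L$ with locally finite kernel, and $A_S$ is PPermF.
\end{prop}

\begin{proof}
If $\rho(p)\neq1$, then $\rho_k(p)\ne1$ for large $k$, by Lemma \ref{lem:approx}(1). Applying \eqref{eq:fix} with the empty set of indices gives $\psi_k(p)\ne1$ for large $k$. Thus $\rho$ factors through $A_S$. If $\rho(p)=1$, then also $\rho(\alpha(p))=1$, so $\chi_k(p)=1$ for large $k$. The kernel of $A_S\to L$ therefore lies in $\bigoplus_{k\in S}(G_k\times G_k)$, and it is locally finite.

For $k\in S$, let $P$ act on $X_k$ through $(\rho_k,\delta_{k,S})$. The permutation given by $p$ depends only on $\psi_k(p)$ and $\delta_{k,S}(p)$, so this is an action of $A_S$. The map $(\rho,\delta_{k,S})$ induces a homomorphism $A_S\to L\times D_k$ with locally finite kernel. By (F1), the right side of \eqref{eq:norm} is at most $\|\lambda_{A_S}(z_i)\|+2/k$. By density of the $z_i$, the sequence $(X_k)_{k\in S}$ is tempered for $A_S$.

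Now let $p\in P$ be nontrivial in $A_S$. Then $\chi_j(p)\ne1$ for some $j\in S$, so $\delta_{k,S}(p)\ne1$ for all $k>j$. By \eqref{eq:fix}, the proportion of points of $X_k$ fixed by $p$ tends to zero. The lower bound on norms follows from (F3).
\end{proof}

\subsection{Finite quotients and the proofs of the theorems}\label{sub:end}

\begin{prop}\label{prop:degrees}
If $A_S$ acts transitively on a set $X$ with $d_k<|X|\le d_{k+1}$, then $k\in S$.
\end{prop}

\begin{proof}
Put $M=d_{k+1}!$. For $j>k$ we have $n_j,m_j\ge\nu(M)$, by \eqref{eq:sparse}. Hence $\chi_j$ kills the copy of $W(M)$ in each of the four copies of $F$ in $P$. These four copies generate $P$. By \eqref{eq:W}, the group $P/\bigcap_{j>k}\ker\chi_j$ has no nontrivial quotient of order at most $M$.

The image $Q$ of $A_S$ in $\Sym(X)$ has order at most $M$, so Lemma \ref{lem:gap} gives
\[
|X|\le|Q|\le\prod_{j\in S,\ j\le k}|G_j|^2 .
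\]
If $k\notin S$, the right side is at most $d_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The groups $A_S$ are PPermF by Proposition \ref{prop:positive}. They are non-amenable because they map onto $L$. Suppose that a group containing copies of $A_S$ and $A_T$ has a tempered sequence $(Y_n)$. By Lemma \ref{lem:transitive}, we have $|Y_n|\to\infty$, and both copies are transitive on $Y_n$ for large $n$. Define $k(n)$ by $d_{k(n)}<|Y_n|\le d_{k(n)+1}$. Then $k(n)\to\infty$, and Proposition \ref{prop:degrees} shows that $k(n)\in S\cap T$ for large $n$. So $S\cap T$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We verify the hypotheses of Proposition \ref{prop:swap} for $A_S$ and $\alpha$. The induced automorphism of $L$ is nontrivial, so $\alpha$ has order two on $A_S$. Let $\Delta\le F\times F$ be the diagonal. The image of $\Delta*\Delta$ in $A_S$ is fixed pointwise by $\alpha$. It maps onto a copy of $H*H$ in $L$, so it is non-amenable.

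Define
\[
R_1=\{a\in A_S:\psi_k(\alpha(a))=1\text{ for all }k\in S\},\qquad
R_2=\{a\in A_S:\psi_k(a)=1\text{ for all }k\in S\}.
\]
These normal subgroups are exchanged by $\alpha$. They intersect trivially, so they commute. It remains to show that every homomorphism $\theta$ from $A_S$ to a finite group that kills $R_1$ and $R_2$ is trivial.

Let $F_1\cong F$ be the first direct factor in either free factor of $P$, and let $Q$ be its image under $\theta$. Take $w\in F_1$. If $q_{n_k}(w)=1$ for all $k$, then $\rho_k(w)=1$ for all $k$, so $w$ maps into $R_2$. If $q_{m_k}(w)=1$ for all $k$, then $\rho_k(\alpha(w))=1$ for all $k$, so $w$ maps into $R_1$. Hence the surjection $F\to Q$ kills both
\[
\bigcap_{j\text{ odd}}\ker q_{l_j}\qquad\text{and}\qquad\bigcap_{j\text{ even}}\ker q_{l_j}.
\]

Suppose that $Q$ is nontrivial, and choose $i\ge1$ with $e_{i-1}<|Q|\le e_i$. By \eqref{eq:sparse}, we have $l_j\ge\nu(e_i)$ for all $j>i$. By \eqref{eq:W}, the group $F/\bigcap_{j>i}\ker q_{l_j}$ has no nontrivial quotient of order at most $e_i$. Apply Lemma \ref{lem:gap} with $J$ the parity class that does not contain $i$. It gives $|Q|\le e_{i-1}$, a contradiction.

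The same argument applies to the second direct factors, with $R_1$ and $R_2$ interchanged. So $\theta$ kills all four copies of $F$, and it is trivial. By Proposition \ref{prop:swap}, the group $A_S\rtimes\ip{\alpha}$ is not PPermF.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Part (1) follows from Theorem \ref{main1}, applied to an almost disjoint family of continuum many infinite subsets of $\bN$.

For (2), use the group $A_S\rtimes\ip{\alpha}$. Inducing the representations $\pi^0_{X_k}$, $k\in S$, from $A_S$ gives representations with finite image, and these converge strongly by (F2). So this group is PFF.

For (3), apply Proposition \ref{prop:swap} to $A=E\times E$, with $\alpha$ the flip and $R_1,R_2$ the two factors.
\end{proof}

\appendix

\section{A norm estimate for tree-like Schreier graphs}\label{app}

We prove the estimate \eqref{eq:local}. The argument is the usual operator norm localization on a tree (compare \cite{CTWY}), combined with Lemma \ref{lem:transitive}.

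\begin{lem}\label{lem:local}
Let $\Gamma=K*K'$ with $K,K'$ finite, and let $(Y_n)$ be a tempered sequence for $\Gamma$. Let $M_n\le\Gamma$ be generated by torsion elements, and suppose that $M_n$ fixes a point of $Y_n$. Then $\limsup_n\|\pi_{\Gamma/M_n}(z)\|\le\|\lambda_\Gamma(z)\|$ for all $z\in\bC\Gamma$.
\end{lem}

\begin{proof}
Let $B(r)$ be the ball of radius $r$ in $\Gamma$ for the finite generating set $K\cup K'$. Suppose that $z$ is supported in $B(\ell)$. Fix an integer $m\ge1$ and put $R=2(m+\ell)$. Only finitely many subgroups of $\Gamma$ are generated by subsets of $B(2R+\ell)$. By Lemma \ref{lem:transitive}, for all large $n$, every subgroup on this finite list that fixes a point of $Y_n$ is amenable. Fix such an $n$, and write $\Omega=\Gamma/M_n$ and $\pi=\pi_\Omega$. Since $m$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
\|\pi(z)\|\le\|\lambda_\Gamma(z)\|+\frac{\ell}{m}\|z\|_1 .
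\end{equation}

Let $\mathcal T$ be the bipartite graph whose vertices are the $K$-orbits and the $K'$-orbits in $\Omega$, and in which each $\omega\in\Omega$ is an edge joining $K\omega$ to $K'\omega$. This is the quotient of the Bass--Serre tree by $M_n$. Since $M_n$ is generated by elements that fix vertices, $\mathcal T$ is a tree \cite[I.5.4]{Serre}. The distance
\[
d(\omega,\omega')=\min\{r:\omega'\in B(r)\omega\}
\]
is the distance in the line graph of $\mathcal T$. Fix a root vertex, and let $h(\omega)$ be the distance from the root to the nearer endpoint of $\omega$. The function $h$ is $1$-Lipschitz for $d$.

\emph{Step 1: cutting into layers.} For $s\in\{0,\dots,m-1\}$, partition $\Omega$ into the layers
\[
\{\omega:s+jm\le h(\omega)<s+(j+1)m\},\qquad j\in\bZ.
\]
Let $\Phi_s$ be the compression of operators to block diagonal form for this partition. For $g\in B(\ell)$, the operator $\pi(g)-\frac1m\sum_s\Phi_s(\pi(g))$ sends $\delta_\omega$ to $c_\omega\delta_{g\omega}$. Here $c_\omega\le\ell/m$ is the proportion of the partitions that separate $\omega$ from $g\omega$. Therefore
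\[
\|\pi(z)\|\le\max_s\|\Phi_s(\pi(z))\|+\frac\ell m\|z\|_1 .
\]

\emph{Step 2: cutting a layer into bounded pieces.} Consider a layer $\{a\le h<a+m\}$, and put $a'=\max(a-\ell,0)$. For an edge $\omega$ with $h(\omega)\ge a'$, let $v(\omega)$ be the vertex at distance $a'$ from the root on the path from the root to $\omega$. Adjacent edges of height at least $a'$ have the same value of $v$. Hence so do any two edges of the layer at distance at most $\ell$.

It follows that the compression of $\pi(z)$ to the layer is the direct sum of its compressions to the fibres of $v$ in the layer. Each fibre has diameter at most $R$. So $\|\Phi_s(\pi(z))\|$ is at most the supremum, over $\omega\in\Omega$, of the norm of the compression of $\pi(z)$ to $B(R)\omega$.

\emph{Step 3: bounded pieces.} Fix $\omega\in\Omega$, and let $M'$ be the subgroup generated by $\Stab(\omega)\cap B(2R+\ell)$. For $g,g'\in B(R)$ and $u\in B(\ell)$, we have
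\[
ug\omega=g'\omega\quad\Longleftrightarrow\quad ugM'=g'M' .
\]
So the compression of $\pi(z)$ to $B(R)\omega$ is unitarily equivalent to a compression of $\pi_{\Gamma/M'}(z)$. The group $M'$ lies in a conjugate of $M_n$, so it fixes a point of $Y_n$. By the choice of $n$, it is amenable. Fact (F1) bounds the norm of the compression by $\|\lambda_\Gamma(z)\|$, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
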